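\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cnot}{CNot}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{claim}{Claim}
\newtheorem{expe}{Experiment}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Local Dynamics and Hidden Variables\\ without Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
Brunet showed that spin values attached to qubits cannot follow the Hadamard, phase and controlled-not gates by their natural update rules. We give up both the values and the rules, and keep only locality: each qubit carries an arbitrary hidden variable, and a gate acts in an arbitrary stochastic way on the variables of the qubits it touches. We prove that no such theory agrees with quantum mechanics, even on experiments that use the same three gates and whose state is fully separable at every instant. We also determine how much noise restores agreement. For $n$ qubits, the critical polarization is $8^{-n/2+o(n)}$ for Clifford gates and $n^{-\Theta(n)}$ for arbitrary gates. Both lie below $6^{-n/2}$, a polarization at which no unitary can create entanglement.

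\section{Introduction}

The question raised by Einstein, Podolsky and Rosen \cite{EPR}, whether quantum mechanics can be completed by further variables, has mostly been studied at a single instant. The theorems of Bell \cite{Bell} and of Kochen and Specker \cite{KS} constrain the way such variables determine measurement outcomes.

Brunet \cite{Brunet} asked how they would evolve. He assumed that Pauli outcomes exist beforehand (counterfactual definiteness, \textbf{CFD}), that gates update them by the rules valid on eigenstates (measurement-agnostic dynamics, \textbf{MAD}), and that one gate can be chosen freely (\textbf{FW}). He then derived a contradiction from the preparation of a singlet. Later obstructions involving dynamics assume noncontextuality of transformations \cite{LWE} or a bound on memory \cite{KWB}.

If one asks only that gates act locally, Bell's theorem still applies, but it needs entanglement. Whether dynamics can be nonclassical without entanglement has been debated since the states of liquid-state NMR were found to be separable \cite{Braunstein}. Schack and Caves \cite{SC} gave a classical model whose dynamics does not match the quantum one. Menicucci and Caves \cite{MC} gave an exact model, in which every gate resamples all the spins using a copy of the global state.

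The closest work is that of von Selzam and Marquardt \cite{vSM}. They exclude continuous reversible dynamics unless the hidden-variable space has exponentially large dimension. They also find that local dynamics requires, in general, more noise than Bell locality does. In a related direction, broadcasting part of an entangled Bell-local state can reveal nonlocality \cite{BHC}.

\medskip

In this article we show that local dynamics is impossible even for states that no unitary can entangle, and we find the order of the noise threshold. We assume nothing about the size of the hidden variables, nor continuity, reversibility or noncontextuality. We know of no earlier impossibility result for separable states under these assumptions. We first generalize the triplet representation, then describe a branching experiment and bound what local variables can achieve in it. Finally we construct models that match these bounds and state the theorem.

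\section{Representing Qubits with Local Variables}

\subsection{Triplets}

In \cite{Brunet}, a qubit is a triplet $[x,y,z]$ of signs, the outcomes of $\sigma_x,\sigma_y,\sigma_z$. From \textbf{CFD} and \textbf{MAD} one obtains, for the Hadamard gate, the phase gate $S=\mathrm{diag}(1,i)$ and the controlled-not,
\begin{gather*}
H:[x,y,z]\mapsto[z,-y,x],\qquad S:[x,y,z]\mapsto[-y,x,z],\\
\cnot:([x_1,y_1,z_1],[x_2,y_2,z_2])\mapsto([x_1x_2,y_1x_2,z_1],[x_2,z_1y_2,z_1z_2]).
\end{gather*}
These rules are so rigid that the free choice is not needed.

\begin{claim}\label{c:triplets}
The triplet rules contradict quantum mechanics on one fixed two-qubit circuit.
\end{claim}

\begin{proof}
Let $E=\cnot\,(H\otimes I)$ and $V=E^{-1}(HS\otimes HS)E$. Since $E|11\rangle$ is the singlet, $V(S\otimes I)V$ fixes $|11\rangle$ up to a phase. Quantum mechanics thus predicts $z_2=-1$ at the end.

Let $\chi$ be the product of all six signs. It is reversed by $H$ and $S$ and preserved by $\cnot$, hence preserved by $V$. After $E$, the products $x_1x_2$, $y_1y_2$, $z_1z_2$ equal the initial values of $z_1$, $-\chi z_1z_2$, $z_2$. Next, $HS$ sends $[x,y,z]$ to $[z,-x,-y]$, and $E^{-1}$ moves $x_1x_2$ and $z_1z_2$ into $z_1$ and $z_2$. So $V$ maps $(z_1,z_2)$ to $(z_2,-\chi z_1z_2)$. Starting from $(-1,-1)$, the first $V$ gives $(-1,-\chi)$. Then $S$ reverses $\chi$, and the second $V$ gives $z_2=+1$.
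\end{proof}

We therefore keep only one feature of these rules, their locality.

\subsection{Arbitrary Variables}

An \emph{experiment} starts from a state of $n$ qubits. It has a \emph{layout}, which is a finite sequence of slots, each attached to a set of qubits. In each slot, a unitary on those qubits is chosen from a finite menu. At the end, a Pauli matrix is chosen for each qubit $j$ and measured, with outcome $a_j=\pm1$.

A \emph{local model} gives each qubit a variable $\lambda_j$ in a standard Borel space. The initial joint distribution is arbitrary but independent of the choices. The gate chosen in a slot acts by a stochastic map on the variables of that slot's qubits. The outcome $a_j$ is drawn from a distribution depending on $\lambda_j$ and on the Pauli matrix chosen for $j$. The model must give the quantum distribution of $(a_1,\dots,a_n)$ for all choices. All its ingredients may depend on the initial state, the layout and the menus.

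Slots on many qubits are only a convenience. Write each gate of a menu as a word in one- and two-qubit gates, and pad with identities to get a common finer layout. A model for the finer layout gives one for the original by composition. Our negative results therefore hold for elementary gates, and for $H$, $S$, $\cnot$ when the menus are Clifford.

The \emph{past} of qubit $j$ is the set of slots from which its measurement can be reached by moving forward along qubit lines and through slots. A \emph{strategy} gives each $a_j$ as a function of the choices in the past of $j$ and of the Pauli matrix chosen for $j$.

\begin{claim}\label{c:strategies}
The statistics of local models are exactly the mixtures of strategies.
\end{claim}

\begin{proof}
Write each stochastic map as a function of its input and of an independent uniform random number. Fixing these numbers and the initial variables gives a strategy. Conversely, let every $\lambda_j$ hold the name of a randomly drawn strategy and a record of the choices in its past. Each gate merges the records of its qubits and appends its own choice.
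\end{proof}

\subsection{Noisy States}

For a state $\omega$ of $n$ qubits and a \emph{polarization} $\eps\in[0,1]$, put
$$\rho_\eps=(1-\eps)2^{-n}I+\eps\,\omega .$$
Let $\eps_n$ be the supremum of the $\eps$ for which every experiment starting from any such $\rho_\eps$ has a local model. Define $\eps_n^\Cl$ likewise, with Clifford menus. Mixing a model with uniform outcomes lowers $\eps$, so models exist at all polarizations below these thresholds. Adding idle qubits shows that both thresholds are nonincreasing in $n$.

Gurvits and Barnum \cite{GB} proved that every $n$-qubit state within Frobenius distance $6^{-n/2}$ of $2^{-n}I$ is fully separable. This distance is at most $\eps$ for $\rho_\eps$, and unitaries preserve it. Hence:

\begin{claim}\label{c:sep}
If $\eps\le6^{-n/2}$, the state is fully separable at every instant of every experiment starting from $\rho_\eps$.
\end{claim}

For operators on $k$ qubits we write $\langle A,B\rangle=2^{-k}\tr(A^\dagger B)$ and $\|A\|=\langle A,A\rangle^{1/2}$. The tensor products $P$ of $I,\sigma_x,\sigma_y,\sigma_z$, called Pauli operators, form an orthonormal basis, and we put $A_P=\langle P,A\rangle$. Operator and Schatten norms are written $\|\cdot\|_\op$ and $\|\cdot\|_{S_q}$.

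\section{The Branching Experiment}

\begin{expe}
The experiment $\mathcal B_k$, for $k$ a power of two, is defined recursively.
\begin{itemize}
\item In $\mathcal B_1$, one of the three Pauli matrices is chosen uniformly and measured.
\item In $\mathcal B_{2k}$, a gate $U$ drawn from a distribution $\nu_{2k}$ is applied to all $2k$ qubits. Then $\mathcal B_k$ is run on each half, with independent choices.
\end{itemize}
\end{expe}

In the \emph{Clifford version}, $\nu_{2k}$ is uniform on the Clifford group modulo phases. In the \emph{generic version}, it is a finitely supported $2k$-design. Recall that a $t$-design gives $U^{\otimes t}\otimes\bar U^{\otimes t}$ the same mean as the Haar measure; finitely supported ones exist by Carath\'eodory's theorem. In both versions $\nu_{2k}$ is a $2$-design.

For a run of $\mathcal B_k$, let $W$ be the total unitary, $O$ the tensor product of the measured matrices, and $a$ the product of the outcomes. Put
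$$M=W^\dagger OW,\qquad \Xi=(4^k-1)\,aM .$$
This estimator is modelled on classical shadows \cite{HKP}. The operator $M$ is traceless and $\|M\|=1$. For every traceless $C$,
$$\E\,[\langle M,C\rangle M]=C/(4^k-1).$$
This is immediate for $k=1$, and otherwise follows from Schur's lemma because the first gate is drawn from a $2$-design. Quantum mechanically, the mean of $a$ given the choices is $\langle M,2^k\rho\rangle$. So $\E\,\Xi$ is the traceless part of $2^k\rho$.

Now split $n$ qubits into blocks of sizes $k_1,\dots,k_r$, all powers of two, and run independent branching experiments on them. Let $\Pi$ be the orthogonal projection onto the span of the Pauli operators that differ from the identity on every block. By linearity, the quantum prediction for $\rho_\eps$ is
$$\E\,[\Xi_1\otimes\dots\otimes\Xi_r]=\eps\,\Pi(2^n\omega).$$

Let $K_k$ be the finite set of values of $\E\,\Xi$ over all strategies for $\mathcal B_k$. Its elements are traceless and Hermitian. Under a strategy the blocks are independent, so the mean above becomes a product $A_1\otimes\dots\otimes A_r$ with $A_b\in K_{k_b}$. Claim~\ref{c:strategies} gives a Bell-type inequality.

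\begin{claim}\label{c:bell}
Let $C=\Pi(2^n\omega)$. If this experiment has a local model for $\rho_\eps$, then
$$\eps\|C\|^2\le\max_{A_b\in K_{k_b}}\langle C,A_1\otimes\dots\otimes A_r\rangle .$$
\end{claim}

We must therefore bound $\kappa_k=\max_{A\in K_k}\|A\|$. The set $K_1$ consists of the operators $\pm\sigma_x\pm\sigma_y\pm\sigma_z$, which are Brunet's triplets, so $\kappa_1=\sqrt3$.

Once the first gate $U$ of $\mathcal B_{2k}$ is fixed, a strategy restricts to a strategy on each half. Every $A\in K_{2k}$ thus has the form
$$A=\frac{4^k+1}{4^k-1}\ \E_U\big[U^\dagger(A_U\otimes B_U)U\big],\qquad A_U,B_U\in K_k .$$
For an operator $D$ on $2k$ qubits, let $R(D)$ be the $4^k\times4^k$ matrix with entries $D_{P\otimes Q}$. For every Hermitian $C$ and every $A\in K_{2k}$, we obtain
\begin{equation}\label{e:rec}
\langle C,A\rangle\le\tfrac53\,\kappa_k^2\ \E_U\|R(UCU^\dagger)\|_\op .
\end{equation}

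\section{Averaging over Operators}

We now show that a random gate makes the last factor of \eqref{e:rec} small. In this section $N=2^k$ and $d=N^2$, and $C$ is a traceless Hermitian operator on $2k$ qubits with $\|C\|\le1$.

\subsection{Clifford Gates}

Clifford gates only permute Pauli coefficients, up to signs, so they can help only when these coefficients are spread out. Related links between this spread and operator entanglement appear in \cite{DMW}.

\begin{claim}\label{c:fourth}
For a uniformly random Clifford gate $U$,
$$\E\|R(UCU^\dagger)\|_{S_4}^4\le\sum_PC_P^4+\frac5d .$$
\end{claim}

\begin{proof}
Label the Pauli operators $\sigma_p$ by the symplectic space $\mathbb F_2^{4k}=V_L\oplus V_R$, where $V_L$ and $V_R$ correspond to the two halves and have $d$ elements each. Write $[u,v]$ for the symplectic form and $\tau=d^{-1}\tr$. Define
$$F_C(u,v)=\sum_pC_pC_{p+u}C_{p+u+v}C_{p+v}\ \tau(\sigma_p\sigma_{p+u}\sigma_{p+u+v}\sigma_{p+v}).$$
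For $u\in V_L$ and $v\in V_R$, the product inside $\tau$ is the identity. Hence $\|R(D)\|_{S_4}^4=\sum_{u\in V_L,v\in V_R}F_D(u,v)$ for Hermitian $D$. If $U\sigma_pU^\dagger=\pm\sigma_{gp}$, then $F_{UCU^\dagger}(gu,gv)=F_C(u,v)$. Therefore
$$\E\|R(UCU^\dagger)\|_{S_4}^4=\sum_{u,v}F_C(u,v)\,\Pr[gu\in V_L,\ gv\in V_R],$$
with $g$ uniform in the symplectic group.

The probability is $1$ if $u=v=0$, and $1/(d+1)$ if exactly one of $u,v$ is zero. It vanishes if $u=v\ne0$ or $[u,v]=1$. By Witt's theorem the remaining pairs form one orbit, on which the probability is
$$\frac{(d-1)^2}{(d^2-1)(d^2/2-2)}\le\frac2{d^2}.$$

We have $F_C(0,0)=\sum_pC_p^4$. Moreover $F_C(u,0)=F_C(0,u)=\sum_pC_p^2C_{p+u}^2$ is nonnegative, dominates $|F_C(u,u)|$, and has sum at most $1$ over $u$.

Reversing the first three factors inside $\tau$ conjugates the trace, and also multiplies it by $(-1)^{[u,v]}$. So $F_C(u,v)$ is real if $[u,v]=0$, and purely imaginary otherwise. Since the sum of $F_C$ over all pairs is the real number $\tau(C^4)$,
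$$\sum_{[u,v]=0}F_C(u,v)=\tau(C^4)\le d\,\tau(C^2)^2\le d .$$
The sum over the last orbit is thus at most $d+1$. Altogether, the mean is at most $\sum_pC_p^4+2/(d+1)+2(d+1)/d^2$, which gives the claim because $d\ge4$.
\end{proof}

\begin{claim}\label{c:kcl}
In the Clifford version, $\kappa_k\le2^{5k^{3/5}}$.
\end{claim}

\begin{proof}
Here $M$ is, up to a sign, a uniformly random Pauli operator other than $I$. Hence $|A_P|\le1$ for all $A\in K_k$, for every $k$. Put $m_k=\max(1,\kappa_k)$, so that $1\le m_k\le2^k$.

Let $A\in K_{2k}$. Write $C=C'+C''$, where $C'$ keeps the coefficients of modulus greater than $1/m_k$. Then $\langle C',A\rangle\le\sum_P|C'_P|\le m_k$. Also $\sum_P(C''_P)^4\le m_k^{-2}$ and $1/d\le m_k^{-2}$. Applying \eqref{e:rec} and Claim~\ref{c:fourth} to $C''$ gives
$$\langle C,A\rangle\le m_k+\tfrac53\,m_k^2\,(6m_k^{-2})^{1/4}\le4m_k^{3/2}.$$
Taking the maximum over $C$ and $A$, we get $16m_{2k}\le(16m_k)^{3/2}$. Since $16m_1<2^5$ and $\log_2(3/2)<3/5$, the claim follows by induction.
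\end{proof}

\subsection{Arbitrary Gates}

Generic gates spread every traceless operator. The proof uses the Gaussian comparison and moment methods of Haagerup and Thorbj{\o}rnsen \cite{HT} and Pisier \cite{Pisier}.

\begin{claim}\label{c:haar}
If $U$ is drawn from a $2k$-design, then $\E\|R(UCU^\dagger)\|_\op\le12k\,2^{-k}$.
\end{claim}

\begin{proof}
For a random operator $D$, put $\Phi(D)=(\E\|R(D)\|_{S_{2k}}^{2k})^{1/2k}$. It suffices to bound $\Phi(UCU^\dagger)$. Its $2k$-th power is the mean of a polynomial of degree $2k$ in each of $U$ and $\bar U$, so we may take $U$ Haar distributed. We may then assume $C=\mathrm{diag}(c_1,\dots,c_d)$, with $\sum c_l=0$ and $\sum c_l^2\le d$.

Let $G$ be a $d\times d$ matrix of independent standard complex Gaussians. Its polar decomposition is $G=UJ$, with $U$ Haar distributed and independent of $J=(G^\dagger G)^{1/2}$. The map $X\mapsto\E[JXJ]$ commutes with unitary conjugations. It multiplies $I$ by $d$, and traceless matrices by some scalar $\alpha$. Taking the trace of this map and using H\"older's inequality,
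$$\alpha(d^2-1)+d=\E(\tr J)^2\ge\frac{(\E\tr J^2)^3}{\E\tr J^4}=\frac{d^6}{2d^3}.$$
Thus $\alpha\ge d/3$. Since $\E[GCG^\dagger\mid U]=\alpha\,UCU^\dagger$, Jensen's inequality gives $\Phi(UCU^\dagger)\le(3/d)\,\Phi(GCG^\dagger)$.

Let $G'$ be an independent copy of $G$. Then $\E[G'CG'^\dagger]=0$, the matrices $G_\pm=(G\pm G')/\sqrt2$ are independent copies of $G$, and
$$GCG^\dagger-G'CG'^\dagger=G_+CG_-^\dagger+G_-CG_+^\dagger .$$
By Jensen's inequality again, $\Phi(GCG^\dagger)\le2\,\Phi(GCG'^\dagger)$.

View the columns of $G$ and $G'$ as $N\times N$ matrices $g_l$ and $g'_l$. Passing from the Pauli basis to matrix units shows that $R(GCG'^\dagger)$ has the same singular values as $Z/N$, where $Z=\sum_lc_l\,g_l\otimes\bar g'_l$. Wick's formula reads
$$\E\tr(g_{l_1}^\dagger g_{m_1}\cdots g_{l_k}^\dagger g_{m_k})=\sum_{\pi}w(\pi)\prod_i\delta_{l_i,m_{\pi(i)}},$$
the sum being over permutations of $k$ objects. Here $\log_Nw(\pi)$ is the number of cycles of $\pi$ plus that of its product with a fixed $k$-cycle, so $0<w(\pi)\le N^{k+1}$. Apply this to both tensor factors. For fixed $\pi$ and $\pi'$, summing over the indices gives a factor $\sum_lc_l^{2s}\le d^s$ for each cycle of length $s$ of $\pi'\pi^{-1}$. Hence
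$$\E\tr(Z^\dagger Z)^k\le(k!)^2N^{2k+2}d^k .$$
As $N^{1/k}=2$, this gives $\Phi(GCG'^\dagger)\le2kN$. Therefore $\Phi(UCU^\dagger)\le12kN/d=12k/N$.
\end{proof}

\begin{claim}\label{c:kgen}
In the generic version, $\kappa_k\le(70/\sqrt k)^k$.
\end{claim}

\begin{proof}
By \eqref{e:rec} and Claim~\ref{c:haar}, $\kappa_{2k}\le20k\,2^{-k}\kappa_k^2$. With $b_k=k^{-1}\log_2\kappa_k$, this reads
$$b_{2k}\le b_k-\frac12+\frac{\log_2(20k)}{2k}.$$
The last terms sum to $\log_240$ over all powers of two. So $b_k\le\log_2(40\sqrt3)-\frac12\log_2k$, and $40\sqrt3<70$.
\end{proof}

\section{Contradiction}

We now choose the initial state in Claim~\ref{c:bell}, beginning with the generic version.

\begin{claim}\label{c:upgen}
$\eps_n\le(280/\sqrt n)^n$ for every $n$.
\end{claim}

\begin{proof}
Take for $k_1,\dots,k_r$ the distinct powers of two that sum to $n$, and let $\omega=|0\cdots0\rangle\langle0\cdots0|$. The coefficient of $\sigma_z^{\otimes n}$ in $C$ is $1$, so $\|C\|\ge1$. By Claim~\ref{c:bell}, the Cauchy--Schwarz inequality and Claim~\ref{c:kgen}, a local model requires
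$$\eps\le\prod_b\kappa_{k_b}\le\Big(\frac{70}{\sqrt n}\Big)^n\prod_b\Big(\frac n{k_b}\Big)^{k_b/2}.$$
Each $k_b$ lies in its own interval $(2^{-i-1}n,2^{-i}n]$, with $i\ge0$. Hence $\sum_bk_b\log_2(n/k_b)\le n\sum_{i\ge0}(i+1)2^{-i}=4n$, and the last product is at most $4^n$.
\end{proof}

For Clifford gates we use many blocks of a fixed size. The coefficients of the inequality come from a random state, as in the XOR games of Bri\"et and Vidick \cite{BV}.

\begin{claim}\label{c:upcl}
$\limsup_{n\to\infty}(\eps_n^\Cl)^{1/n}\le8^{-1/2}$.
\end{claim}

\begin{proof}
Fix a power of two $k$. Run the Clifford version on $r$ blocks of size $k$, with $n=rk$ and $\omega=|\psi\rangle\langle\psi|$. Suppose that a local model exists at polarization $\eps$ for every $\psi$. We average Claim~\ref{c:bell} over a Haar-random $\psi$.

Each $P\ne I$ has $\E\langle\psi|P|\psi\rangle^2=1/(2^n+1)$, so
$$\E\|C\|^2=\frac{(4^k-1)^r}{2^n+1}\ge2^{n-r-1}.$$

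Let $A=A_1\otimes\dots\otimes A_r$ with $A_b\in K_k$. Then $\langle C,A\rangle=\langle\psi|A|\psi\rangle$, $\tr A=0$ and $\tr A^2\le2^n\kappa_k^{2r}$. In particular $|\tr A^s|\le(\tr A^2)^{s/2}$ for all $s\ge1$. For even $t$, the formula for the moments of a random state gives
$$\E\langle\psi|A|\psi\rangle^t=\frac{\sum_\pi\prod_{\text{cycles }c\text{ of }\pi}\tr A^{|c|}}{2^n(2^n+1)\cdots(2^n+t-1)}\le\big(t\,2^{-n/2}\kappa_k^r\big)^t,$$
where $\pi$ ranges over the permutations of $t$ objects. There are at most $|K_k|^r$ operators $A$. Let $t$ be the least positive even integer with $2^t\ge|K_k|^r$. Bounding the maximum of the $t$-th powers by their sum, we get
$$\E\max_A\langle C,A\rangle\le2t\,2^{-n/2}\kappa_k^r .$$

It follows that $\eps^\Cl_{rk}\le4t\,(2\kappa_k)^r\,8^{-n/2}$. For fixed $k$ we have $t=O(r)$. By Claim~\ref{c:kcl} and monotonicity in $n$,
\begin{equation}\label{e:block}
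\limsup_{n\to\infty}(\eps_n^\Cl)^{1/n}\le2^{(1+5k^{3/5})/k}\ 8^{-1/2}.
\end{equation}
Now let $k\to\infty$.
\end{proof}

\section{The Construction of Local Models}

We next show that these bounds have the right order. Both constructions sample Pauli operators along the circuit, a known simulation technique \cite{Rall}. The point is to do so locally.

\subsection{Clifford Gates}

\begin{claim}\label{c:lowcl}
$\eps_n^\Cl\ge8^{-n/2}$.
\end{claim}

\begin{proof}
We have $\sum_P\tr(\omega P)^2\le2^n$, so $\sum_{P\ne I}|\tr(\rho_\eps P)|\le\eps\,8^{n/2}$. If this is at most $1$, then $\rho_\eps$ is a mixture of $2^{-n}I$ and of states $2^{-n}(I+\eta P)$, with $P\ne I$ and $\eta=\pm1$.

To represent such a state, give qubit $j$ its factor $P_j$ and, if $P_j\ne I$, a sign. The signs are uniform subject to having product $\eta$. For $2^{-n}I$, all factors are $I$. A measurement of $P_j$ returns the sign of $j$, and any other Pauli measurement returns a fair coin. This gives the quantum statistics.

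A Clifford gate $U$ on a set $Q$ does nothing if the restriction $P_Q$ is the identity. Otherwise $UP_QU^\dagger=\eta'P'_Q$ with $\eta'=\pm1$. The gate installs the factors of $P'_Q$, and draws their signs uniformly subject to having product $\eta'$ times that of the old signs in $Q$. The result represents the new quantum state.
\end{proof}

\subsection{Arbitrary Gates}

Here each gate is assigned to one qubit that knows it. We choose the assignment by a random ordering, as in the rounding method of C\u{a}linescu, Karloff and Rabani \cite{CKR}.

\begin{claim}\label{c:lowgen}
$\eps_n\ge(16\,n^{\ln4})^{-n}$.
\end{claim}

\begin{proof}
Fix an experiment and a nonempty set $T$ of qubits. Let $O_T$ be the product of the matrices measured on $T$, and $W$ the total unitary. The quantum mean of $\prod_{j\in T}a_j$ is $\eps E_T$, where $E_T=\tr(\omega W^\dagger O_TW)$. These means determine the distribution of outcomes. Slots outside the pasts of the qubits of $T$ cancel from $E_T$, and we discard them.

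Given an ordering of $T$, call \emph{owner} of a slot the first $j\in T$ whose past contains it. Along a qubit line, the set of such $j$ shrinks with time, so the owners are nondecreasing. Follow the line backwards, and list the elements of $T$ as they enter this set, breaking ties in a fixed way. The $i$-th element listed can be an owner on the line only if it precedes the first $i-1$ in the ordering. For a random ordering this has probability $1/i$. So a line has on average at most $1+\ln n$ owners. We can therefore fix an ordering, depending only on $T$ and the layout, such that
$$\sum_{j\in T}|Q_j|\le n(1+\ln n),$$
where $Q_j$ is the set of lines on which $j$ owns a slot.

Number $T$ as $1,\dots,m$ in this order. Since owners are nondecreasing along every line, $W=W_m\cdots W_1$, where $W_j$ is the time-ordered product of the gates owned by $j$ and acts on $Q_j$. Expanding in the Pauli basis,
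$$E_T=\sum_{P_0,\dots,P_m}\tr(\omega P_0)\ \mathbf 1[P_m=O_T]\ \prod_{j=1}^m\langle P_{j-1},W_j^\dagger P_jW_j\rangle .$$
We may restrict the sum to the set $\Gamma_T$ of sequences in which $P_m$ has support $T$ and $P_{j-1}$ agrees with $P_j$ outside $Q_j$. This set does not depend on the choices, and $|\Gamma_T|\le3^{|T|}4^{n(1+\ln n)}$. The indicator is a product of one indicator for each qubit of $T$. Absorbing $\tr(\omega P_0)$ into the first factor, we obtain
$$E_T=\sum_{\gamma\in\Gamma_T}\prod_{j\in T}w_{\gamma,j},\qquad w_{\gamma,j}\in[-1,1],$$
where $w_{\gamma,j}$ depends only on the choices in the past of $j$ and on the matrix measured at $j$.

There are at most $4^{n(2+\ln n)}=(16n^{\ln4})^n$ pairs $(T,\gamma)$. If $\eps$ is at most the inverse of this number, shared randomness can select each pair with probability $\eps$, and no pair with the remaining probability. If no pair is selected, all outcomes are independent fair coins. If $(T,\gamma)$ is selected, the qubits receive shared signs $s_j$, uniform subject to $\prod_{j\in T}s_j=1$. A qubit outside $T$ outputs $s_j$. A qubit in $T$ outputs $s_j$ times an independent sign of mean $w_{\gamma,j}$.

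Given $(T,\gamma)$, the product of the outcomes over $T$ has mean $\prod_jw_{\gamma,j}$, and the product over any other nonempty set has mean zero. Summing over pairs gives the quantum means. The rule is a mixture of strategies, so Claim~\ref{c:strategies} applies.
\end{proof}

\section{Main Result}

Our negative results rest on the two assumptions that define a local model.
\begin{description}
\item[LD] (Local Dynamics) Each qubit carries a hidden variable. A gate acts, possibly at random, only on the variables of its own qubits. A measurement reads only the variable of the measured qubit.
\item[SI] (Setting Independence) The initial distribution of the hidden variables does not depend on the gates and measurements chosen later.
\end{description}
The triplet rules are one instance of \textbf{LD}. In general, \textbf{LD} presupposes neither definite outcomes nor any particular update rule.

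\begin{theorem}
No theory satisfying \textbf{LD} and \textbf{SI} agrees with quantum mechanics on all experiments whose state is fully separable at every instant, for every choice of gates. This holds already when the only gates are $H$, $S$ and $\cnot$. The critical polarizations satisfy
$$\lim_{n\to\infty}(\eps_n^\Cl)^{1/n}=\frac1{\sqrt8}
\qquad\text{and}\qquad
\Big(\frac1{16\,n^{\ln4}}\Big)^n\le\eps_n\le\Big(\frac{280}{\sqrt n}\Big)^n\quad(n\ge1).$$
\end{theorem}

The limit is given by Claims~\ref{c:upcl} and~\ref{c:lowcl}, and the two inequalities by Claims~\ref{c:upgen} and~\ref{c:lowgen}. For large $n$ we have $\eps_n^\Cl<6^{-n/2}$. Some Clifford experiment at polarization $6^{-n/2}$ then has no local model, although its state is always fully separable by Claim~\ref{c:sep}. This proves the theorem.

\section{Discussion}

Consider \textbf{SI} first. It is the usual assumption of Bell's theorem, and it is stronger than Brunet's \textbf{FW}, which asks only that both choices be possible. For triplets, Claim~\ref{c:triplets} shows that neither is needed. For general variables we use \textbf{SI} exactly. The signal is of order $\eps$, and we claim no robustness against correlations of comparable size between the variables and the choices.

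Suppose now that \textbf{SI} holds. For each complete choice of gates, the final state is a mixture of product states, so its statistics have a classical explanation. But the mixture depends on all the choices together, while each qubit has met only those on its own branch. The theorem shows that no other explanation avoids this dependence. In particular, the model of Menicucci and Caves \cite{MC} covers all $\eps\le(1+2^{2n-1})^{-1}$, which far exceeds $\eps_n$ for large $n$. Its nonlocal updates therefore cannot be replaced by local ones, however large the hidden variables are made. The same applies to any criterion of classicality that is met at polarization $c^{-n}$ for a constant $c$: it does not guarantee local dynamics.

The Clifford experiment can be taken of constant depth. For $k=4096$, the right side of \eqref{e:block} is already below $6^{-1/2}$, so independent blocks of this size suffice. We have not optimized the constants, and these experiments are far from practical. The initial state of the Clifford experiment is also obtained by averaging, whereas the generic experiment starts from a noisy $|0\cdots0\rangle$.

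Two questions remain. First, our bounds place $\log(1/\eps_n)/(n\log n)$ asymptotically between $1/2$ and $\ln4$, and we do not know its limit. Second, the model of Claim~\ref{c:lowgen} depends on the layout, although not on the gates chosen in it, while that of Claim~\ref{c:lowcl} works for all layouts at once. Requiring one model for all layouts leaves the impossibility results and the Clifford exponent unchanged. We do not know whether it changes the order $n^{-\Theta(n)}$ for arbitrary gates.

\begin{thebibliography}{99}
\bibitem{EPR} A. Einstein, B. Podolsky and N. Rosen, Phys. Rev. 47, 777 (1935).
\bibitem{Bell} J. S. Bell, Physics 1, 195 (1964).
\bibitem{KS} S. Kochen and E. P. Specker, J. Math. Mech. 17, 59 (1967).
\bibitem{Brunet} O. Brunet, Dynamics and hidden variables, arXiv preprint (October 2012).
\bibitem{LWE} P. Lillystone, J. J. Wallman and J. Emerson, Contextuality and the single-qubit stabilizer subtheory, Phys. Rev. Lett. 122, 140405 (2019).
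\bibitem{KWB} A. Karanjai, J. J. Wallman and S. D. Bartlett, Contextuality bounds the efficiency of classical simulation of quantum processes, arXiv:1802.07744.
\bibitem{Braunstein} S. L. Braunstein et al., Separability of very noisy mixed states and implications for NMR quantum computing, Phys. Rev. Lett. 83, 1054 (1999).
\bibitem{SC} R. Schack and C. M. Caves, Classical model for bulk-ensemble NMR quantum computation, arXiv:quant-ph/9903101.
\bibitem{MC} N. C. Menicucci and C. M. Caves, Local realistic model for the dynamics of bulk-ensemble NMR information processing, arXiv:quant-ph/0111152.
\bibitem{vSM} N. von Selzam and F. Marquardt, On the dynamics of local hidden-variable models, arXiv:2512.16682.
\bibitem{BHC} J. Bowles, F. Hirsch and D. Cavalcanti, Single-copy activation of Bell nonlocality via broadcasting of quantum states, Quantum 5, 499 (2021).
\bibitem{GB} L. Gurvits and H. Barnum, Better bound on the exponent of the radius of the multipartite separable ball, Phys. Rev. A 72, 032322 (2005).
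\bibitem{HKP} H.-Y. Huang, R. Kueng and J. Preskill, Predicting many properties of a quantum system from very few measurements, Nature Physics 16, 1050 (2020).
\bibitem{DMW} N. Dowling, K. Modi and G. A. L. White, Bridging entanglement and magic resources within operator space, arXiv preprint (2025).
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices and K-theory for exact $C^*$-algebras, Doc. Math. 4, 341 (1999).
\bibitem{Pisier} G. Pisier, Quantum expanders and geometry of operator spaces, J. Eur. Math. Soc. 16, 1183 (2014).
\bibitem{BV} J. Bri\"et and T. Vidick, Explicit lower and upper bounds on the entangled value of multiplayer XOR games, Commun. Math. Phys. 321, 181 (2013).
\bibitem{Rall} P. Rall, D. Liang, J. Cook and W. Kretschmer, Simulation of qubit quantum circuits via Pauli propagation, Phys. Rev. A 99, 062337 (2019).
\bibitem{CKR} G. C\u{a}linescu, H. Karloff and Y. Rabani, Approximation algorithms for the 0-extension problem, SIAM J. Comput. 34, 358 (2005).
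\end{thebibliography}

\end{document}
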